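\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tX}{\widetilde X}
\newcommand{\Eppt}{E_{\mathrm{ppt}}}
\newcommand{\Eneg}{E_{\mathrm{neg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the binegativity of random states]{On the binegativity and the exact\\ entanglement cost of random states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every bipartite state in large dimension has positive binegativity, so that its exact entanglement cost under PPT operations equals its logarithmic negativity. For random induced states we find the sharp threshold for this equality. Both results follow from the convergence of the extreme eigenvalues of $f(X^\Gamma)^\Gamma$, where $X$ is a Wishart matrix and $\Gamma$ is the partial transpose.
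\end{abstract}

\maketitle

\section{Introduction}

The partial transpose of a matrix $A$ acting on $\C^m\otimes\C^n$ is the matrix $A^\Gamma$ with entries $[A^\Gamma]_{(i,a),(j,b)}=[A]_{(i,b),(j,a)}$. For a state $\rho$, the number $\Eneg(\rho)=\log_2\|\rho^\Gamma\|_1$ is the \emph{logarithmic negativity}, one of the few entanglement measures that are easy to compute. The matrix $|\rho^\Gamma|^\Gamma$ is the \emph{binegativity}. Audenaert, Plenio and Eisert \cite{ape} gave $\Eneg$ an operational meaning: if the binegativity is positive semidefinite, then $\Eneg(\rho)$ equals the rate $\Eppt(\rho)$ of Bell pairs needed to prepare $\rho$ exactly by PPT operations.

This hypothesis holds for pure states, Werner states and Gaussian states (see \cite{ape}), and for two qubits \cite{ishizaka}. It fails in general \cite{admvw}. Wang and Wilde \cite{ww} studied the cost of arbitrary states by semidefinite programming, and Lami, Mele and Regula \cite{lmr} expressed it as the limit of a hierarchy of such programs. These works leave open whether the identity $\Eppt=\Eneg$ is the rule or the exception in large dimension. We settle this question. Corollary \ref{cor:hs} states that a uniformly distributed state on $\C^d\otimes\C^d$ satisfies the identity with probability tending to one. More generally, Theorem \ref{thm:threshold} concerns states induced by an environment of dimension about $cd^2$. There is a constant $c_*\approx0.83$ such that the identity holds with high probability for $c>c_*$, whereas for $c<c_*$ the difference $\Eppt-\Eneg$ stays bounded away from zero.

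Aubrun \cite{aubrun} proved that the partial transpose of a Wishart matrix $X$ has a semicircular limit and no outlying eigenvalues. This covers the range $c>4$, where $\rho^\Gamma\geq0$ and both quantities vanish. Other regimes are treated in \cite{bn}, joint distributions in \cite{mp1}, strong convergence in \cite{yz}, and unitarily invariant matrices in \cite{mp2}. The binegativity involves two partial transposes with a nonlinear function between them, and the matrix $|X^\Gamma|$ is not unitarily invariant, so these results do not apply to it. Theorem \ref{thm:limit} shows that $f(X^\Gamma)^\Gamma$ behaves like the free sum of a free Poisson and a semicircular element, and that its extreme eigenvalues converge to the edges of this limit. The edge is needed exactly: for uniformly distributed states it lies only about $0.034$ above zero.

We compute moments by imposing a non-crossing condition on each tensor leg, as in \cite{bn,mp1,mp2}. Outliers are studied through an expansion of smooth linear statistics, an idea of Haagerup and Thorbj\o rnsen \cite{ht}, and we obtain the expansion by the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{cgtv,cgv}. Here the first correction is large enough to allow finitely many outliers. We exclude them without computing it, by varying the ratio $n/m$ and using that their number is an integer. A separate estimate handles the corner of the absolute value, since $\Gamma$ is not uniformly bounded in operator norm.

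Three sections follow. Section 2 recalls the facts used about Gaussian matrices, polynomials and the entanglement cost. Section 3 contains the technical lemmata. The two theorems are stated and proved in Section 4.

\section{Preliminaries}

We write $\Tr$ for the trace, $\tr$ for the normalized trace, and $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator norm and the unnormalized Hilbert--Schmidt and trace norms. The map $\Gamma$ is an involution which fixes $I$ and satisfies $\Tr(A^\Gamma B^\Gamma)=\Tr(AB)$. It preserves Hermitian matrices and the norm $\|\cdot\|_2$.

\subsection{Wishart matrices and the Wick formula}

Let $N=mn$, let $G$ be an $N\times s$ matrix of independent standard complex Gaussian variables, and let $X=GG^*/s$. The \emph{random induced state} with environment dimension $s$ is $\rho=X/\Tr X$. For $s=N$ it is distributed according to the normalized Lebesgue (Hilbert--Schmidt) measure on the set of states \cite{zs}.

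Let $S_L^0$ be the set of permutations of $\{1,\dots,L\}$ without fixed points, and let $\#\pi$ be the number of cycles of $\pi$. For $Z=X-I$, the Wick formula gives
\begin{equation}\label{wick}
\E\prod_{t=1}^L[Z]_{\alpha_t,\beta_t}=\sum_{\pi\in S_L^0}s^{\#\pi-L}\prod_{t=1}^L\delta_{\beta_t,\alpha_{\pi(t)}}.
\end{equation}
If $\gamma$ is a cycle of length $L$, then
\begin{equation}\label{genus}
\#\pi+\#(\gamma\pi^{-1})=L+1-2g(\pi,\gamma)
\end{equation}
for a non-negative integer $g(\pi,\gamma)$. This integer vanishes exactly when the cycles of $\pi$ do not cross in the cyclic order $\gamma$ and each of them follows that order (see \cite{ns}). We then say that $\pi$ is \emph{non-crossing for} $\gamma$.

\subsection{Gaussian concentration}

For a real Lipschitz function $F$ of $G$ and $\lambda\in\R$, the Maurey--Pisier inequality \cite{pisier} implies
\begin{equation}\label{mp}
\E\, e^{\lambda(F-\E F)}\leq\E\, e^{\lambda^2|\nabla F|^2}.
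\end{equation}
In particular $\PP(|F-\E F|>t)\leq2e^{-t^2/4L^2}$ if $F$ is $L$-Lipschitz. When $N/s$ stays in a compact subinterval of $(0,\infty)$, the standard estimates for $\|G\|$ (see \cite{as}) provide a constant $\Lambda$ with
\begin{equation}\label{norm}
\PP(\|X\|>\Lambda)\leq2e^{-N},\qquad \E\|X\|^j\leq\Lambda^j\quad(1\leq j\leq N).
\end{equation}
We also use two facts on functions of Hermitian matrices (see \cite{bhatia}). If $f$ is $L$-Lipschitz, then $\|f(A)-f(B)\|_2\leq L\|A-B\|_2$. If $f$ is $C^1$, then the derivative of $A\mapsto f(A)$ acts, in an eigenbasis of $A$, as entrywise multiplication by the divided differences $f[\lambda_i,\lambda_j]$.

\subsection{Markov's inequality}\label{sec:markov}

A polynomial $P$ of degree at most $D$ satisfies $\sup_J|P'|\leq2D^2|J|^{-1}\sup_J|P|$ on any compact interval $J$. Hence, if each point of $J$ lies within $|J|/4D^2$ of a set $J_0\subset J$, then $\sup_J|P|\leq2\sup_{J_0}|P|$. Moreover, if $|P|\leq1$ on $[-K,K]$, then $|P(t)|\leq(2|t|/K)^D$ for $|t|\geq K$. See \cite{cgtv} for these facts.

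\subsection{The exact PPT entanglement cost}

A PPT operation is a bipartite channel $\Phi$ for which $\Gamma\circ\Phi\circ\Gamma$ is completely positive. Let $K_j$ be the least Schmidt rank of a maximally entangled state that some PPT operation maps exactly to $\rho^{\otimes j}$. Then $\Eppt(\rho)=\lim_j j^{-1}\log_2K_j$. By \cite{ape},
\begin{equation}\label{ape}
|\rho^\Gamma|^\Gamma\geq0\quad\Longrightarrow\quad\Eppt(\rho)=\Eneg(\rho).
\end{equation}
By \cite{lmr}, every state satisfies $\Eppt(\rho)\geq\log_2\chi(\rho)$, where
\begin{equation}\label{chi}
\chi(\rho)=\min\big\{\Tr S_1:\ -S_0\leq\rho^\Gamma\leq S_0,\ \ -S_1\leq S_0^\Gamma\leq S_1\big\}.
\end{equation}

\section{Auxiliary lemmata}

For $u>0$, let $\mu_u$ be the semicircular law of mean $1$ and variance $u$. For a real continuous function $f$ put
\begin{equation}\label{coef}
a_0=\int f\,d\mu_u,\qquad a_1=\frac1u\int(t-1)f(t)\,d\mu_u(t),\qquad b=\Big(\int f^2d\mu_u-a_0^2-ua_1^2\Big)^{1/2}.
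\end{equation}
Thus $b$ is the distance in $L^2(\mu_u)$ from $f$ to the affine functions. In a $C^*$-algebra with a faithful trace $\tau$, let $x$ be a free Poisson element whose $l$-th free cumulant is $u^{l-1}$, and let $w$ be a standard semicircular element free from $x$. Define
\[
y_f(u)=a_0+a_1(x-1)+bw.
\]
Note that, with $u$ fixed,
\begin{equation}\label{cont}
\|y_{f_1}(u)-y_{f_2}(u)\|\leq C(u)\|f_1-f_2\|_{L^2(\mu_u)}.
\end{equation}
The first lemma is a standard $R$-transform computation.

\begin{lemma}\label{lem:edge}
For real $a,b$ we have
\[
\max\spec\big(a(x-1)+bw\big)=\inf_{g>0,\ aug<1}\Big(\frac1g+\frac{a^2ug}{1-aug}+b^2g\Big).
\]
In particular, $u\mapsto\max\spec y_f(u)$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Let $e$ be the left side and $\mathcal K(g)$ the expression in parentheses. The function $g^2\mathcal K'(g)$ is non-decreasing on the stated domain and tends to $-1$ at $0$. So $\mathcal K'<0$ exactly on an interval $(0,g_*)$, and the infimum is the limit of $\mathcal K$ at $g_*$.

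Since $\mathcal K(g)-1/g$ is the $R$-transform, the Cauchy transform $\mathcal G$ satisfies $\mathcal K(\mathcal G(t))=t$ for large $t$, hence for all $t>e$. Thus $\mathcal G$ maps $(e,\infty)$ onto an interval $(0,g_e)$ with $g_e\leq g_*$. If $g_e<g_*$, the local inverse of $\mathcal K$ at $g_e$ extends $\mathcal G$ analytically across $e$, with real values on the real axis. By Stieltjes inversion $e$ is then outside the spectrum, which is absurd. So $g_e=g_*$, and the formula follows. The last assertion holds because $a_0,a_1,b^2$ are continuous in $u$ and the constraint on $g$ is open.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $p$ and $h$ be real polynomials of degrees at most $k$ and $q$. There is a polynomial $P_h$ in three variables, of degree at most $kq$ in each and symmetric in the first two, such that
\[
\E\tr h\big(p(X^\Gamma)^\Gamma\big)=P_h(m^{-2},n^{-2},N/s)
\]
for all $m,n,s$. Furthermore, $P_h(0,0,u)=\tau\big(h(y_p(u))\big)$.
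\end{lemma}

\begin{proof}
The matrix $p(X^\Gamma)^\Gamma$ is a linear combination of $I$ and the matrices $T_l=((Z^\Gamma)^l)^\Gamma$, $1\leq l\leq k$. Consider a product $T_{l_1}\cdots T_{l_q}$. Number its $L=l_1+\dots+l_q$ factors $Z$ from left to right, so that $\{1,\dots,L\}$ is divided into intervals of lengths $l_1,\dots,l_q$. In the trace, the indices of the first leg are contracted in the cyclic order $\gamma=(1,\dots,L)$. Those of the second leg are contracted in the order $\gamma'=\iota\gamma\iota$, where the involution $\iota$ reverses each interval. With $u=N/s$, Equations \eqref{wick} and \eqref{genus} give
\[
\E\tr(T_{l_1}\cdots T_{l_q})=\sum_{\pi\in S_L^0}u^{L-\#\pi}\,m^{-2g(\pi,\gamma)}\,n^{-2g(\pi,\gamma')}.
\]
The substitution $\pi\mapsto\iota\pi\iota$ exchanges the two exponents. This proves the first assertion.

It remains to sum over the $\pi$ which are non-crossing for both $\gamma$ and $\gamma'$. A cycle of length $l$ has weight $u^{l-1}$. If at least two of three points lie in one interval, then $\gamma$ and $\gamma'$ orient the triple in opposite ways. Hence a cycle of $\pi$ either is a pair inside an interval, or meets each interval at most once.

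The internal pairs of an interval form a non-crossing partial pairing in which no unpaired point lies under a pair. They impose no condition on the other cycles. Let $c_{l,j}$ be the total weight of such pairings of $l$ points with $j$ points unpaired. Then $c_{l+1,j}=c_{l,j-1}+uc_{l,j+1}$. It follows that $t^l=\sum_jc_{l,j}U_j(t)$, where $U_0=1$, $U_1=t$ and $tU_j=U_{j+1}+uU_{j-1}$. The polynomials $U_j(t-1)$ are orthogonal for $\mu_u$, with squared norms $u^j$.

Now delete the internal pairs. Suppose that an interval $V$ still has two points $i<i'$, lying in cycles $\mathcal C$ and $\mathcal C'$. Read the points outside $V$ cyclically, starting after $V$. In the order $\gamma$, all points of $\mathcal C'\setminus V$ precede all points of $\mathcal C\setminus V$. In the order $\gamma'$ the opposite holds. The two orders agree on points from different intervals, so $\mathcal C$ and $\mathcal C'$ are pairs joining $V$ to one interval $V'$. Applying this to all pairs of points of $V$ and of $V'$, we see that the two intervals have the same length $j\geq2$ and are joined by $j$ nested pairs.

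So, after the deletion, $\pi$ corresponds to a non-crossing partition of the non-empty intervals. Each block consists either of $l\geq2$ intervals of length one, with weight $u^{l-1}$, or of two intervals of the same length $j\geq2$, with weight $u^j$. Conversely, each such partition gives a permutation that is non-crossing for both orders. By the moment-cumulant formula, the sum equals $\tau(t_{l_1}\cdots t_{l_q})$, where
\[
t_l=\sum_jc_{l,j}v_j,\qquad v_0=1,\qquad v_1=x-1,
\]
the element $v_j$ is centered semicircular of variance $u^j$ for $j\geq2$, and $v_1,v_2,\dots$ are free. If $p(t)=\sum_jp_jU_j(t-1)$, the limit element is therefore $\sum_jp_jv_j$. Finally $p_0=a_0$, $p_1=a_1$ and $\sum_{j\geq2}p_j^2u^j=b^2$.
\end{proof}

For the rest of this section we fix a compact interval $J\subset(0,\infty)$ with non-empty interior and assume $N/s\in J$. Constants may depend on $J$, but not on $m,n,s$. With $\Lambda$ as in \eqref{norm}, let $\tX=\min(X,\Lambda)$, defined by functional calculus. Call a map on Hermitian matrices \emph{$L$-admissible} if it is a composition of partial transposes and of maps $A\mapsto f(A)$, where the product of the Lipschitz constants of the functions $f$ is at most $L$.

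\begin{lemma}\label{lem:conc}
There are constants $c_0,C_0>0$ with the following properties.
\begin{enumerate}
\item[$(i)$] The map $G\mapsto\tX$ is $C_0N^{-1/2}$-Lipschitz for $\|\cdot\|_2$. If $F$ is real and $L$-Lipschitz for $\|\cdot\|_2$, then $\PP(|F(\tX)-\E F(\tX)|>t)\leq2e^{-c_0Nt^2/L^2}$.
\item[$(ii)$] If $\Psi$ is $L$-admissible, then $\E\Psi(\tX)$ is a multiple of $I$ and
\[
\PP\big(\|\Psi(\tX)-\E\Psi(\tX)\|>C_0L\big)\leq2e^{-N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Lipschitz function $\min(t^2,\Lambda)$ to $s^{-1/2}\left(\begin{smallmatrix}0&G\\G^*&0\end{smallmatrix}\right)$. The upper left block of the result is $\tX$. This and \eqref{mp} give $(i)$.

The partial transpose turns conjugation by $U\otimes V$ into conjugation by $U\otimes\overline V$. So the law of $\Psi(\tX)$ is invariant under all product unitaries, and its mean is scalar. For a unit vector $v$, the function $\langle v,\Psi(\cdot)v\rangle$ is $L$-Lipschitz. Apply $(i)$ on a $1/4$-net of the unit sphere with at most $9^{2N}$ points, and enlarge $C_0$.
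\end{proof}

In particular there is $\Lambda'$ such that the event
\[
\mathcal E=\{\tX=X,\ \|X^\Gamma\|\leq\Lambda'\}
\]
has probability at least $1-4e^{-N}$. We take $\Lambda'$ so large that $[-\Lambda',\Lambda']$ supports $\mu_u$ for all $u\in J$.

In the next two lemmata $p$ is a fixed real polynomial of degree at most $k$, with $k\geq1$, and $M=p(X^\Gamma)^\Gamma$. Constants may now depend on $p$. Let $\tilde p$ be a bounded Lipschitz function equal to $p$ on $[-\Lambda',\Lambda']$, and put $\widetilde M=\tilde p(\tX^\Gamma)^\Gamma$. Then $M=\widetilde M$ on $\mathcal E$. By Lemma \ref{lem:conc} we can fix $K\geq2$ such that
\begin{equation}\label{K}
\PP(\|M\|>K)\leq6e^{-N}\qquad\text{and}\qquad\|y_p(u)\|\leq K\quad(u\in J).
\end{equation}

\begin{lemma}\label{lem:expansion}
For each real $h\in C_c^\infty(\R)$ there is a continuous function $\nu_h$ on $J$ such that, with $u=N/s$,
\[
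\E\tr h(M)=\tau\big(h(y_p(u))\big)+\Big(\frac1{m^2}+\frac1{n^2}\Big)\nu_h(u)+O\big(\min(m,n)^{-4}\big).
\]
The implied constant depends only on $h$, $p$ and $J$.
\end{lemma}

\begin{proof}
First let $h$ be a polynomial of degree at most $q$, where $q\geq1$, with $|h|\leq1$ on $[-K,K]$. Put $D=kq$. Since
\[
\|M\|\leq\|p(X^\Gamma)\|_2\leq C\sqrt N\big(1+\sqrt N\|X\|\big)^k,
\]
Equation \eqref{norm} gives $\E\|M\|^{2q}\leq(CN)^{2D}$ when $2D\leq N$. Let $m_0=C_1D^2$, where $C_1\geq8$ is a large integer. For $m,n\geq m_0$ we have $D\leq N^{1/4}$, so \eqref{K} and the Cauchy--Schwarz inequality give
\begin{equation}\label{tail}
\big|\E\big[\tr h(M)\,1_{\|M\|>K}\big]\big|\leq(CN)^D\sqrt6\,e^{-N/2}\leq N^{-2}.
\end{equation}
Hence $|P_h(m^{-2},n^{-2},N/s)|\leq2$ whenever $m,n\geq m_0$ and $N/s\in J$.

For fixed $m,n\geq m_0$, the points $N/s$ have gaps $O(1/N)$ in $J$. These are smaller than $|J|/4D^2$ if $C_1$ is large. The points $m^{-2}$ with $m\geq m_0$ have gaps at most $2m_0^{-3}\leq m_0^{-2}/4D^2$. We apply Section \ref{sec:markov} to the third variable and then to the other two, and obtain $|P_h|\leq16$ on $[0,m_0^{-2}]^2\times J$. By Markov's inequality, the first and second derivatives in the first two variables are $O(q^6)$ and $O(q^{12})$ on this set.

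Put $\nu_h(u)=\partial_1P_h(0,0,u)=\partial_2P_h(0,0,u)$. We claim that for all $m,n$,
\begin{equation}\label{poly}
\Big|\E\big[\tr h(M)\,1_{\|M\|\leq K}\big]-\tau\big(h(y_p(u))\big)-\Big(\frac1{m^2}+\frac1{n^2}\Big)\nu_h(u)\Big|\leq\frac{Cq^{14}}{\min(m,n)^4}.
\end{equation}
For $m,n\geq m_0$ this follows from Taylor's formula and \eqref{tail}. Otherwise the left side is $O(q^6)$, while $\min(m,n)^4\leq m_0^4=O(q^8)$.

Now expand a smooth $h$ on $[-K,K]$ in Chebyshev polynomials. The coefficients decay faster than any power of the degree, so \eqref{poly} can be summed. The series defining $\nu_h$ converges uniformly on $J$. By \eqref{K}, removing the indicator costs $O(e^{-N})$.
\end{proof}

\begin{lemma}\label{lem:outliers}
Let $m=n=d\to\infty$, and let $N/s$ tend to an interior point $u$ of $J$. Then for every $\varepsilon>0$,
\[
\PP\big(\lambda_{\max}(M)>\max\spec y_p(u)+\varepsilon\big)\longrightarrow0.
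\]
\end{lemma}

\begin{proof}
Let $e=\max\spec y_p(u)$. Fix a positive integer $r$, and consider more generally $m=d$, $n=rd$ and any sequence $s$ with $N/s\to u$. Let $h$ be smooth with compact support in $(e,\infty)$. By Lemma \ref{lem:edge}, $h(y_p(N/s))=0$ for large $d$. Multiplying the expansion of Lemma \ref{lem:expansion} by $N=rd^2$ gives
\begin{equation}\label{count}
\E\Tr h(M)\longrightarrow\Big(r+\frac1r\Big)\nu_h(u).
\end{equation}

Let $\ell_i$ be the expectation of the $i$-th largest eigenvalue of $\widetilde M$, and let $\zeta_d=\sum_i\delta_{\ell_i}$. Each ordered eigenvalue of $\widetilde M$ is a Lipschitz function of $\tX$, with a constant independent of $d$. By Lemma \ref{lem:conc},
\[
\max_i|\lambda_i(M)-\ell_i|\leq N^{-1/4}
\]
outside an event of probability $o(1/N)$. Apply \eqref{count} to a function $h\geq0$ equal to $1$ near a compact set $Q\subset(e,\infty)$. We see that $\zeta_d(Q)$ is bounded in $d$. Consequently $\E\Tr h(M)-\int h\,d\zeta_d\to0$ for every $h$ as above.

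Thus $\zeta_d$ converges vaguely on $(e,\infty)$ to a measure $\zeta^{(r)}$. As a limit of counting measures, $\zeta^{(r)}$ is a locally finite sum of unit point masses. By \eqref{count},
\[
2\zeta^{(r)}=\Big(r+\frac1r\Big)\zeta^{(1)}.
\]
If $\zeta^{(1)}$ had an atom of mass $j\geq1$, then $j/r$ would be an integer for every $r$. Hence $\zeta^{(1)}=0$. For $r=1$, the expected number of eigenvalues of $M$ in $[e+\varepsilon,K]$ therefore tends to zero, and \eqref{K} finishes the proof.
\end{proof}

Lemma \ref{lem:conc} controls functions with a small Lipschitz constant. The next lemma controls functions with a small support. The splitting of vectors in its proof is a Schmidt-coefficient version of the sparse and spread splitting used, for example, in \cite{rv}.

\begin{lemma}\label{lem:corner}
Let $m=n=d\to\infty$ and $N/s\to u\in J$, and let $\varepsilon>0$. If $\delta>0$ is small enough, then every $1$-Lipschitz function $\varphi$ vanishing outside an interval of length $2\delta$ satisfies
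\[
\PP\big(\|\varphi(\tX^\Gamma)^\Gamma\|>7\varepsilon\big)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\tX^\Gamma$ and $Y=\varphi(\sigma)^\Gamma-\E\varphi(\sigma)^\Gamma$. The mean is a scalar of modulus at most $\delta$. We take $\delta\leq\varepsilon$, so it suffices to show that $\|Y\|\leq6\varepsilon$ with high probability.

Fix an integer $j$, to be chosen later. In the unit ball $\mathcal B$ of $\C^d\otimes\C^d$, let $\mathcal L$ be the set of vectors of Schmidt rank at most $j$. Let $\mathcal F\subset\mathcal B$ be the set of vectors whose Schmidt coefficients are all at most $j^{-1/2}$. Every unit vector splits as $\psi=\psi_1+\psi_2$ with $\psi_1\in\mathcal L$ and $\psi_2\in\mathcal F$, and
\[
\langle\psi,Y\psi\rangle=\langle\psi_1,Y\psi_1\rangle+\operatorname{Re}\langle\psi+\psi_1,Y\psi_2\rangle.
\]
Choose maximal $1/12$-separated subsets $\mathcal B_0,\mathcal L_0,\mathcal F_0$ of the three sets. Replacing $\psi_1$, $(\psi+\psi_1)/2$ and $\psi_2$ by nearby points of these nets changes the right side by at most $\|Y\|/2$. Hence
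\begin{equation}\label{nets}
\|Y\|\leq2\max_{v\in\mathcal L_0}|\langle v,Yv\rangle|+4\max_{v\in\mathcal B_0,\,v'\in\mathcal F_0}|\operatorname{Re}\langle v,Yv'\rangle|.
\end{equation}
By volume comparison, $|\mathcal B_0||\mathcal F_0|\leq36^{4N}\leq e^{15N}$. A vector of $\mathcal L$ is a sum of $j$ products of vectors from the unit ball of $\C^d$, so $|\mathcal L_0|\leq e^{C(j)d}$. Since $N=d^2$, Lemma \ref{lem:conc}$(i)$ shows that the first maximum is at most $\varepsilon$ with high probability.

Now fix $v\in\mathcal B_0$ and $v'\in\mathcal F_0$, and put
\[
A=\tfrac12(v'v^*+vv'^*)^\Gamma,\qquad F=\Tr\big(A\varphi(\sigma)\big).
\]
Then $F-\E F=\operatorname{Re}\langle v,Yv'\rangle$. The singular values of $(v'v^*)^\Gamma$ are the products of the Schmidt coefficients of $v$ and $v'$. So $\|A\|_2\leq1$ and $\|A\|\leq j^{-1/2}$.

Let $\phi:\R\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to $1$ within distance $\delta$ of the given interval, and zero beyond distance $2\delta$. Put $\Theta=\Tr(A^2\phi(\sigma))\in[0,1]$. If $\varphi$ is $C^1$, then $|\varphi[t,t']|^2\leq\phi(t)+\phi(t')$. The squared gradient of $F$ with respect to $\sigma$ is then at most $2\Theta$. By Lemma \ref{lem:conc}$(i)$ and \eqref{mp}, for $t>0$,
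\begin{equation}\label{laplace}
\E\,e^{\pm tN(F-\E F)}\leq\E\,e^{2C_0^2t^2N\Theta}.
\end{equation}
By mollifying $\varphi$ and passing to the uniform limit, \eqref{laplace} holds without the $C^1$ assumption.

Since $\E\phi(\sigma)$ is scalar, $\E\Theta\leq\E\tr\phi(\sigma)$. The right side tends to $\int\phi\,d\mu_u$, because the mean spectral law of $X^\Gamma$ tends to $\mu_u$ (take $h(t)=t$ in Lemma \ref{lem:moments}). So $\E\Theta\leq C_2\delta$ for large $d$, with $C_2$ depending only on $J$. As a function of $\tX$, the variable $\Theta$ has Lipschitz constant at most $\|A^2\|_2/\delta\leq j^{-1/2}/\delta$. Therefore
\[
\PP\big(\Theta>(C_2+1)\delta\big)\leq2e^{-c_0N\delta^4j}.
\]
Set $t=20/\varepsilon$. Take $\delta$ so small that $2C_0^2t^2(C_2+1)\delta\leq1$, and then $j$ so large that $c_0\delta^4j\geq2C_0^2t^2$. The right side of \eqref{laplace} is then at most $e^N+2$, whence
\[
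\PP(|F-\E F|>\varepsilon)\leq2(e^N+2)e^{-20N}.
\]
By the union bound, the second maximum in \eqref{nets} is also at most $\varepsilon$ with high probability.
\end{proof}

\section{Main results}

\subsection{Framework}

In this section $m=n=d\to\infty$ and $s/d^2\to c\in(0,\infty)$. We put $u=1/c$, choose $J$ with $u$ in its interior, and write $y_f=y_f(u)$. A continuous function is called \emph{piecewise $C^1$} if it has the form $f_0(t)+\sum_i\alpha_i|t-t_i|$, with $f_0\in C^1(\R)$ and a finite sum.

\subsection{The limit of the iterated partial transpose}

\begin{theorem}\label{thm:limit}
Let $f$ be real and piecewise $C^1$. The empirical spectral law of $f(X^\Gamma)^\Gamma$ converges weakly in probability to the law of
\[
y_f=a_0+a_1(x-1)+bw,
\]
with the coefficients \eqref{coef}. The smallest and largest eigenvalues converge in probability to $\min\spec y_f$ and $\max\spec y_f$.
\end{theorem}

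\begin{proof}
Suppose first that $f=p$ is a polynomial. Lemma \ref{lem:expansion} gives the convergence of $\E\tr h(M)$ for smooth compactly supported $h$. By Lemma \ref{lem:conc}$(i)$, $\tr h(\widetilde M)$ concentrates around its mean. This proves weak convergence. Together with Lemma \ref{lem:outliers}, applied to $p$ and $-p$, it gives the convergence of both extreme eigenvalues.

For general $f$, fix $\varepsilon>0$ and take $\delta\leq\varepsilon$ as in Lemma \ref{lem:corner}. The function
\[
\varphi(t)=\frac{\max(0,\delta-|t|)^2}{2\delta}
\]
is $1$-Lipschitz and vanishes outside $[-\delta,\delta]$, and $|t|+\varphi(t)$ is $C^1$. By polynomial approximation in $C^1$ we can write
\[
f=p+f_1-\sum_i\alpha_i\varphi(\cdot-t_i)\qquad\text{on }[-\Lambda',\Lambda'].
\]
Here $p$ is a polynomial, and $f_1$ is bounded by $\varepsilon$ and $\varepsilon$-Lipschitz on $\R$. We work on the event $\mathcal E$ and apply Lemma \ref{lem:conc}$(ii)$ to $f_1$ and Lemma \ref{lem:corner} to the translates of $\varphi$. With probability tending to one,
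\[
\|f(X^\Gamma)^\Gamma-p(X^\Gamma)^\Gamma\|\leq\Big(1+C_0+7\sum_i|\alpha_i|\Big)\varepsilon.
\]
By \eqref{cont}, also $\|y_f-y_p\|=O(\varepsilon)$. The theorem follows on letting $\varepsilon\to0$.
\end{proof}

\begin{remark}
The second transpose restores the Wishart matrix from the affine part of $f$, and turns the rest of $f$ into a free semicircular element. The value $f(t)=t$ gives back $X$, and any $f$ with $a_1=0$ gives a translated semicircular law.
\end{remark}

\subsection{The threshold for positive binegativity}

We now take $f(t)=|t|$. Put $\kappa=\sqrt c$ and let $\xi$ be a standard semicircular random variable. The coefficients \eqref{coef} are $a_0=A/\kappa$, $a_1=H$ and $b=B/\kappa$, where
\[
A=\E|\kappa+\xi|,\qquad H=\E\,\xi|\kappa+\xi|,\qquad B^2=1+\kappa^2-A^2-H^2.
\]
For $0<\kappa<2$ define
\begin{gather*}
P=\PP(|\xi|<\kappa)=\frac2\pi\arcsin\frac\kappa2+\frac{\kappa\sqrt{4-\kappa^2}}{2\pi},\\
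R=\E\big(|\xi|\,1_{|\xi|>\kappa}\big)=\frac{(4-\kappa^2)^{3/2}}{3\pi}.
\end{gather*}
Then $A'=P$ and $H'=R$. Comparing derivatives and values at $0$ gives
\begin{equation}\label{closed}
A=\kappa P+R,\qquad H=P+\kappa R/4.
\end{equation}
We apply Lemma \ref{lem:edge} to $a_0-y_f$ and rescale $g$ by $\kappa$. This gives $\min\spec y_f=\mathsf e(\kappa)/\kappa$, where
\begin{equation}\label{e}
\mathsf e(\kappa)=A-\inf_{g>0}\Big(\frac1g+\frac{\kappa H^2g}{\kappa+Hg}+B^2g\Big).
\end{equation}

\begin{lemma}\label{lem:zero}
The function $\mathsf e$ has a unique zero $\kappa_*$ in $(0,\infty)$. It is negative to the left of $\kappa_*$ and positive to the right, and $\kappa_*<1$.
\end{lemma}

\begin{proof}
For $\kappa\geq2$ we have $y_f=x$, so $\mathsf e(\kappa)/\kappa=(1-1/\kappa)^2>0$. The middle term in \eqref{e} lies between $0$ and $\kappa H$. Hence
\[
\mathsf e(0+)=\frac8{3\pi}-2\sqrt{1-\frac{64}{9\pi^2}}<0.
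\]
At $\kappa=1$, Equation \eqref{closed} gives
\[
A=\frac13+\frac{3\sqrt3}{2\pi}=1.1603\ldots,\qquad H=\frac13+\frac{3\sqrt3}{4\pi}=0.7468\ldots,\qquad B^2=0.0958\ldots
\]
The choice $g=5/2$ shows that $\mathsf e(1)>1.1603-0.4-0.4864-0.2398>0$. It remains to prove that $\mathsf e'>0$ on $(0,2)$.

On this interval $B>0$, and the infimum in \eqref{e} is attained at a unique, non-degenerate critical point $g$. With $\theta=Hg/(\kappa+Hg)\in(0,1)$, the critical point equation reads $\kappa^2\theta^2+B^2g^2=1$. In particular $\theta\leq1/\kappa$. Differentiating \eqref{e} at fixed $g$ gives
\[
\mathsf e'=P-\kappa R\,\theta(2-\theta)-H\theta^2-(B^2)'g.
\]
Put $\beta=\kappa R/P$ and $\eta=-(B^2)'/(HR)$. Using \eqref{closed} and $Hg=\kappa\theta/(1-\theta)$, we get
\begin{equation}\label{deriv}
\frac{\mathsf e'}P=1-\theta^2-\beta\theta\Big(2-\frac{3\theta}4\Big)+\beta\eta\,\frac\theta{1-\theta}.
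\end{equation}
Since $P$ is concave and vanishes at $0$, we have $0\leq\beta\leq R/P'=(4-\kappa^2)/3$.

To bound $\eta$, let $\omega=(A-\kappa)/R=1-\kappa(1-P)/R$. From $(B^2)'=2(\kappa-AP-HR)$ we obtain
\begin{equation}\label{eta}
\eta=\frac2H\big(\omega(1+P)+H-1\big).
\end{equation}
The quotient $R/(1-P)$ is the mean of the density proportional to $\sqrt{4-t^2}$ on $[\kappa,2]$. It is at least the mean of the density proportional to $\sqrt{2-t}$, which is $(4+3\kappa)/5$. Hence $\omega\geq(4-2\kappa)/(4+3\kappa)$. By \eqref{eta}, we have $\eta\geq\eta_0$ as soon as
\begin{equation}\label{suff}
(4-2\kappa)P+(1-\eta_0/2)(4+3\kappa)H-5\kappa\geq0.
\end{equation}
We distinguish three ranges. In the first two we use that \eqref{deriv} is affine in $\beta$, positive at $\beta=0$, and non-decreasing in $\eta$.

\smallskip
\emph{Case $0<\kappa\leq1$.} Integrate the inequalities $(1-z)^{1/2}\geq1-z$ and $(1-z)^{3/2}\geq1-3z/2$, with $z=t^2/4$, over $0\leq t\leq\kappa$. This gives
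\[
P\geq\kappa(0.63-0.06\kappa),\qquad H\geq\kappa(0.84-0.11\kappa).
\]
For $\eta_0=1/3$, the left side of \eqref{suff} is thus at least $\kappa(0.32+0.23\kappa-0.16\kappa^2)>0$. So $\eta\geq1/3$, while $\beta\leq4/3$. At these values, $1-\theta$ times \eqref{deriv} equals $1-\frac{29}9\theta+\frac83\theta^2$, which has negative discriminant.

\smallskip
\emph{Case $1\leq\kappa\leq8/5$.} Put $z=\kappa-1$. The functions $P$ and $H$ are concave, with $P(1)>0.6$, $P(8/5)>0.89$, $H(1)>0.74$ and $H(8/5)>0.969$. Hence
\[
P\geq0.6+0.47z,\qquad H\geq0.74+0.37z.
\]
For $\eta_0=1/4$, the left side of \eqref{suff} is at least $0.73-1.06z>0$. So $\eta\geq1/4$, while $\beta\leq1$. At these values, $1-\theta$ times \eqref{deriv} equals
\[
\Big(1-\frac{103}{36}\theta+\frac{25}{12}\theta^2\Big)+\frac\theta4\Big(\theta-\frac23\Big)^2.
\]
The quadratic in parentheses has negative discriminant.

\smallskip
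\emph{Case $8/5\leq\kappa<2$.} Since $R\leq2(1-P)$, we have
\[
1-H=\int_\kappa^2R\leq2\int_\kappa^2(1-P)=2\omega R.
\]
Here $R<1/2$, so \eqref{eta} gives $\eta\geq0$. Using $\theta\leq1/\kappa$ and $\beta\leq(4-\kappa^2)/3$ in \eqref{deriv}, we get
\[
3\kappa^2\,\frac{\mathsf e'}P\geq3(\kappa^2-1)-(4-\kappa^2)\Big(2\kappa-\frac34\Big)>4.68-1.44\cdot3.25=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $c_*=\kappa_*^2\in(0,1)$. Let $\rho$ be a random induced state on $\C^d\otimes\C^d$ with environment dimension $s$, where $s/d^2\to c\in(0,\infty)$. Then
\[
d^2\lambda_{\min}\big(|\rho^\Gamma|^\Gamma\big)\longrightarrow\frac{\mathsf e(\sqrt c)}{\sqrt c},\qquad\Eneg(\rho)\longrightarrow\log_2\int|t|\,d\mu_{1/c}(t)
\]
in probability. Moreover:
\begin{enumerate}
\item[$(i)$] if $c>c_*$, then with probability tending to one $|\rho^\Gamma|^\Gamma$ is positive definite and $\Eppt(\rho)=\Eneg(\rho)$;
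\item[$(ii)$] if $c<c_*$, then there is $\Delta(c)>0$ such that with probability tending to one $\Eppt(\rho)\geq\Eneg(\rho)+\Delta(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\sigma=X^\Gamma$ and $M=|\sigma|^\Gamma$, and let $y$ be the limit of $M$ given by Theorem \ref{thm:limit}. Since $\tr X\to1$ and $\tr|\sigma|=\tr M$, both limits follow from that theorem. Part $(i)$ then follows from Lemma \ref{lem:zero} and \eqref{ape}.

Suppose that $c<c_*$. Let $h(t)=\min(1,\max(0,-t))$. The spectrum of $y$ meets $(-\infty,0)$, so
\[
\tr\big(Mh(M)\big)\longrightarrow\tau\big(yh(y)\big)=-\vartheta
\]
in probability, for some $\vartheta>0$. On $\mathcal E$, the matrix $Q=h(M)^\Gamma$ is the image of $\tX$ under a $1$-admissible map whose mean lies between $0$ and $I$. By Lemma \ref{lem:conc}, $\|Q\|\leq1+C_0$ with high probability. We work on this event.

Take $0<t\leq1/(2+2C_0)$ and put $D=I-tQ$. Then $D>0$ and $\|D^\Gamma\|\leq1$. Let $S_0,S_1$ be feasible in \eqref{chi}, with $X$ in place of $\rho$. Then
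\[
\Tr S_1\geq\|S_0^\Gamma\|_1\geq\Tr(S_0^\Gamma D^\Gamma)=\Tr(D^{1/2}S_0D^{1/2})\geq\|D^{1/2}\sigma D^{1/2}\|_1.
\]
We test the last norm against $\sgn\sigma$ and use $D^{1/2}=I-tQ/2+O(t^2)$ in operator norm. This gives
\[
\chi(X)\geq(1-Ct^2)\|\sigma\|_1-t\Tr(|\sigma|Q)=(1-Ct^2)\|\sigma\|_1-t\Tr\big(Mh(M)\big).
\]
Both $\chi$ and the trace norm are homogeneous, and $\tr|\sigma|\to a_0$. Hence
\[
\frac{\chi(\rho)}{\|\rho^\Gamma\|_1}\geq1+\frac{t\vartheta}{a_0}-Ct^2-o(1)
\]
in probability. For a small fixed $t$ the right side is bounded below by a constant larger than $1$. Part $(ii)$ now follows from $\Eppt\geq\log_2\chi$.
\end{proof}

\begin{remark}
Numerical evaluation of \eqref{e} gives $\mathsf e(1)\approx0.034$ and $c_*\approx0.83$. The proofs use only the estimates displayed in Lemma \ref{lem:zero}. For $c_*<c<4$ the common value in part $(i)$ has a strictly positive limit.
\end{remark}

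\begin{corollary}\label{cor:hs}
Let $\rho$ be uniformly distributed on the set of states on $\C^d\otimes\C^d$. With probability tending to one as $d\to\infty$, its binegativity is positive definite and $\Eppt(\rho)=\Eneg(\rho)$. The common value converges in probability to
\[
\log_2\Big(\frac13+\frac{3\sqrt3}{2\pi}\Big)\approx0.2145.
\]
\end{corollary}

\begin{proof}
The uniform measure corresponds to $s=d^2$. Apply Theorem \ref{thm:threshold} with $c=1>c_*$, and use \eqref{closed}.
\end{proof}

\end{document}
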